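\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\lvert #1\rvert_2}

\title{Optimal aggregation of supports and the price of tuning the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For regression with an arbitrary fixed design, Bellec (2016) aggregated a
data-driven collection of supports $T$ with the remainder
$96\hat\sigma^2|T|\log(ep/|T|)/n$, and deduced an oracle inequality along the
Lasso path. Under the same assumptions, we give a convex procedure for which $96$
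becomes $8+o(1)$ as $|T|/p\to0$. No estimator in the span of the selected columns
can improve on $8$. For Gaussian noise of known variance, we then remove the
sparsity term from the Lasso inequality. A data-driven tuning parameter achieves
$1+\eps$ times the smallest loss on the path, up to a remainder of order
$\sigma^2\log(\min(n,\log p))/n$, for every design. This order is minimax optimal.
With leading constant one, the logarithm must be replaced by at least a power of
$\min(n,\log p)$.
\end{abstract}

\section{Introduction}

Suppose that we observe
\[
  y=\mu+\xi\in\R^n,
\]
where the mean $\mu$ is unknown and, for some $\sigma>0$, the noise satisfies
\begin{equation}\label{eq:noise}
  \E\exp(v^T\xi)\le\exp(\sigma^2\nr v^2/2),\qquad v\in\R^n.
\end{equation}
Here $\nr\cdot$ is the Euclidean norm. Losses are measured by
$\|u\|^2=\nr u^2/n$. We also have a deterministic $n\times p$ matrix $\X$.
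Nothing is assumed about $\X$ or about its relation to $\mu$. For a support
$T\subset\{1,\dots,p\}$, let $V_T$ be the span of the corresponding columns and
$\Pi_T$ the orthogonal projection onto $V_T$.

Let $\hat F$ be a nonempty collection of supports that may depend on $y$ in any
way. Let $\hat\sigma^2$ be an estimator, and put
$\delta=\mathbb P(\hat\sigma^2<\sigma^2)$. The main theorem of \citet{B16} provides
an estimator $\hat\mu$, computed from $(\Pi_Ty)_{T\in\hat F}$, such that with
probability at least $1-\delta-2e^{-x}$,
\begin{equation}\label{eq:old}
  \|\hat\mu-\mu\|^2\le\min_{T\in\hat F}\left(\|\Pi_T\mu-\mu\|^2
  +\frac{\hat\sigma^2}{n}\Big(24+96|T|\log\frac{ep}{|T|\vee1}\Big)\right)
  +\frac{22\sigma^2x}{n}.
\end{equation}
The order $|T|\log(ep/|T|)$ is the minimax rate of sparse estimation. What remains
to be found is the exact size of this term.

\begin{problem}[Aggregation of supports]\label{pb:supports}
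Find the smallest constant that can replace $96$ in \eqref{eq:old} when $|T|/p$ is
small.
\end{problem}

The main application of \eqref{eq:old} is to the Lasso
\[
  \hat\beta_\lambda=\hat\beta_\lambda(y)\in\argmin_{\beta\in\R^p}
  \frac1{2n}\nr{y-\X\beta}^2+\lambda|\beta|_1,\qquad\lambda\ge0 .
\]
If $\hat F$ consists of the supports on the Lasso path, then $\hat\mu$ competes with
every $\X\hat\beta_\lambda$, up to a term of order $\sigma^2s\log(ep/s)/n$, where $s$
is the size of the support of $\hat\beta_\lambda$. This term need not be small
compared with the loss of $\X\hat\beta_\lambda$. Hence \eqref{eq:old} does not show
that the best loss on the path can be approached. The following is a strong form of
Problems 1 and 2 of \citet{B16}.

\begin{problem}[The price of tuning the Lasso]\label{pb:lasso}
Given $A\ge1$, find the smallest $\Delta$, depending only on $A,n,p$, such that for
every design some estimator satisfies, for all $\mu$,
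\[
  \E\|\hat\mu-\mu\|^2\le A\,R^*(\mu)+\frac{\sigma^2\Delta}{n},
  \qquad\text{where }R^*(\mu)=\inf_{\lambda\ge0}\E\|\X\hat\beta_\lambda-\mu\|^2 .
\]
\end{problem}

The corresponding question for linear estimators is well understood. Competing with
$M$ affine estimators costs $\log M$ \citep{LB06,DRXZ14,B18}, and competing with a
whole ridge path costs a constant \citep{K94,BY20}. See \citet{P26} for convex
aggregation of affine estimators. Much less is known for nonlinear estimators.
\citet[Section 3.3]{BZ21} select among $M$ Lipschitz estimators, such as Lasso fits,
by Stein's unbiased risk estimate. Their remainder grows polynomially with $M$ and
with a quantity of degrees-of-freedom type. The bounds of \citet{CLC21} for
cross-validation require sparsity and conditions on a random design. We know of no
earlier solution of either problem.

Write $\kappa=\min(n,\log(ep))$. We obtain the following results.
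\begin{itemize}
\item Section \ref{s:supports} replaces the constants $(24,96,22)$ in \eqref{eq:old}
by $(0,32,6)$, with no new assumption. The constant $32$ improves to $8+o(1)$ as
$|T|/p\to0$. The value $8$ is optimal among estimators in the span of the selected
columns, which solves Problem \ref{pb:supports} for this class.
\item Section \ref{s:lasso} treats Gaussian noise of known variance. For each fixed
$A>1$, the answer to Problem \ref{pb:lasso} is of order $\log\kappa$ as
$\kappa\to\infty$. This is $\log\log p$ when $\log p\le n$. It is achieved by the
Lasso itself, with a data-driven tuning parameter.
\item For $A=1$ the answer is at least a power of $\kappa$. Leading constant one with
a logarithmic remainder is nevertheless possible if the loss is not squared.
\end{itemize}
All proofs are deferred to the appendices. The letters $c,C$ denote positive
absolute constants whose values may change from line to line.

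\section{Optimal aggregation of a data-driven family of supports}\label{s:supports}

Set $\omega(0)=0$ and, for $0<k\le2p$,
\[
  \omega(k)=k\left(\log\frac{2ep}k+\sqrt{\log\frac{2ep}k}+1\right).
\]
For a probability vector $\theta=(\theta_T)_{T\in\hat F}$, define
\begin{equation}\label{eq:H}
  A_\theta=\sum_{T\in\hat F}\theta_T\Pi_T,\qquad
  H(\theta)=2y^T(I+A_\theta)^{-1}y+4\hat\sigma^2\sum_{T\in\hat F}\theta_T\,\omega(|T|).
\end{equation}
Let $\hat\theta$ minimize the convex function $H$ over the simplex. Our estimator is
\begin{equation}\label{eq:est}
  \hat\mu_{\hat F}=2A_{\hat\theta}(I+A_{\hat\theta})^{-1}y .
\end{equation}

This formula comes from the $Q$-aggregation criterion \citep{R12,DRZ12}
\[
  \frac12\Big|y-\sum_T\theta_Tg_T\Big|_2^2+\frac12\sum_T\theta_T\nr{y-g_T}^2 .
\]
\citet{B16} uses it with $g_T=\Pi_Ty$. We minimize it over all $g_T\in V_T$ instead.
The minimum is $2y^T(I+A_\theta)^{-1}y-\nr y^2$, and the resulting aggregate can be
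compared directly with $\Pi_T\mu$.

\begin{theorem}\label{thm:supports}
Assume \eqref{eq:noise}. For any $\mu$, $\X$, $\hat F$, $\hat\sigma^2$ and any $x>0$,
with probability at least $1-\delta-e^{-x}$,
\begin{equation}\label{eq:new}
  \|\hat\mu_{\hat F}-\mu\|^2\le\min_{T\in\hat F}
  \left(\|\Pi_T\mu-\mu\|^2+\frac{8\hat\sigma^2\omega(|T|)}n\right)+\frac{6\sigma^2x}n .
\end{equation}
Moreover, $8\omega(k)\le32k\log(ep/k)$ for $1\le k\le p$, and
$8\omega(k)=(8+o(1))k\log(p/k)$ as $k/p\to0$.
\end{theorem}

For comparison, the proof of \eqref{eq:old} gives $48+o(1)$ in the same limit. If
$\hat\beta$ has support $T$, then $\|\Pi_T\mu-\mu\|\le\|\X\hat\beta-\mu\|$. Therefore
\eqref{eq:new} also improves Corollary 1 and Theorem 2 of \citet{B16}, which concern
nonlinear estimators and the Lasso path.

Both estimators of that paper, like \eqref{eq:est}, take values in
$\sum_{T\in\hat F}V_T$. For such estimators the constant $8$ cannot be lowered, even
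with an orthogonal design and known variance.

\begin{theorem}\label{thm:eight}
For each $\eps\in(0,1)$ there is $\eta>0$ with the following property. Let $n=p$,
$\X=I$ and $\xi\sim N(0,\sigma^2I)$, and let $1\le s\le\eta p$ be an integer. There is
a data-driven collection $\hat F$ of supports of size $s$ such that, for every
estimator $\hat\mu$ with values in $\sum_{T\in\hat F}V_T$, there is a mean $\mu$ for
which, with probability at least $1-\eps$,
\[
  \|\hat\mu-\mu\|^2\ge\min_{T\in\hat F}\|\Pi_T\mu-\mu\|^2
  +(8-\eps)\frac{\sigma^2s\log(p/s)}n .
\]
\end{theorem}

The restriction on $\hat\mu$ matters. For Gaussian noise, exponential weighting of
all $2^p$ supports has constant $4+o(1)$ in expectation \citep{LB06}. Confining the
fit to columns chosen from the same data can thus have a first-order cost.

\section{Tuning and aggregation along the Lasso path}\label{s:lasso}

In this section $\xi\sim N(0,\sigma^2I)$ and $\sigma$ is known. Some assumption
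beyond \eqref{eq:noise} is needed for Problem \ref{pb:lasso}. Indeed, take $\X=I$ and
compare two situations: $\mu=0$ with $\xi\sim N(0,\sigma^2I)$, and
$\mu\sim N(0,\sigma^2I)$ with $\xi=0$. Both satisfy \eqref{eq:noise}, both have
$R^*(\mu)=0$, and $y$ has the same law in both. Since
$\|\hat\mu\|^2+\|\hat\mu-y\|^2\ge\|y\|^2/2$, one would need $\Delta\ge n/4$.

\subsection{A data-driven tuning parameter}

Fix $\alpha\in(0,1]$, draw $Z\sim N(0,\sigma^2I)$ independently of $y$, and set
\[
  y^+=y+\sqrt\alpha\,Z,\qquad y^-=y-Z/\sqrt\alpha,\qquad\tau=\sqrt{1+\alpha}.
\]
The vectors $y^+$ and $y^-$ are independent and have mean $\mu$. Define
\begin{equation}\label{eq:lambda}
  \hat\lambda\in\argmin_{\lambda\ge0}\nr{y^--\X\hat\beta_{\tau\lambda}(y^+)}^2 .
\end{equation}
We then run the Lasso with parameter $\hat\lambda$ on the original data $y$.

\begin{theorem}\label{thm:tuning}
There are absolute constants $c_0\in(0,1]$ and $C$ such that the following holds for
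all $\X$ and $\mu$. Let $\eps\in(0,1]$ and $\alpha=c_0\eps$. For every $x>0$, with
probability at least $1-e^{-x}$,
\begin{equation}\label{eq:tuning}
  \|\X\hat\beta_{\hat\lambda}-\mu\|^2\le(1+\eps)\min_{\lambda\ge0}\|\X\hat\beta_\lambda-\mu\|^2
  +\frac{C\sigma^2}{\eps^2n}\Big(\log\frac{e\kappa}\eps+x\Big).
\end{equation}
\end{theorem}

Splitting a Gaussian observation in this way is a classical device in aggregation
\citep{N00}. \citet{T20} and \citet{OLT21} use it to estimate the risk at the inflated
noise level $\tau\sigma$. Two facts turn it into an oracle inequality for the
original problem. First, multiplying both the noise and $\lambda$ by $\tau$ multiplies
the norm of the error by a factor between $1$ and $\tau$ (Lemma \ref{lem:path}).
Second, the degrees of freedom of the Lasso are at most
$5\kappa(1+\E\nr{\X\hat\beta_\lambda-\mu}^2/\sigma^2)$ for every design
(Lemma \ref{lem:df}). As a result, the part of the path with small risk can be covered,
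at a fixed relative precision, by $O(\kappa)$ balls, however many knots it has.

\subsection{Leading constant one}

If we aggregate over a sequence of values of $\alpha$, the factor $1+\eps$ disappears
from the bound on the norm of the error.

\begin{theorem}\label{thm:sharp}
For every $\X$ and $x>0$ there is a randomized estimator $\hat\mu$ such that, for all
$\mu$, with probability at least $1-e^{-x}$,
\[
  \|\hat\mu-\mu\|\le\min_{\lambda\ge0}\|\X\hat\beta_\lambda-\mu\|
  +C\sigma\sqrt{\frac{\log(e\min(n,p))+x}n}.
\]
\end{theorem}

The estimator is given explicitly in Appendix \ref{a:upper}. Unlike
\eqref{eq:lambda}, it depends on $x$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\kappa_0>0$ such that, whenever $\kappa\ge\kappa_0$,
each of the following holds for some $n\times p$ design whose columns all have norm
$\sqrt n$. The infima are over all, possibly randomized, estimators.
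\begin{enumerate}
\item[(i)] There is a finite set $\mathcal M\subset\R^n$ with
\[
  \max_{\mu\in\mathcal M}R^*(\mu)\le\frac{4\sigma^2}n,\qquad
  \inf_{\hat\mu}\max_{\mu\in\mathcal M}\E\|\hat\mu-\mu\|^2\ge\frac{c\sigma^2\log\kappa}n .
\]
\item[(ii)] We have
$\displaystyle\inf_{\hat\mu}\sup_{\mu\in\R^n}
\big(\E\|\hat\mu-\mu\|^2-R^*(\mu)\big)\ge\sigma^2\kappa^c/n$.
\end{enumerate}
\end{theorem}

Integrating \eqref{eq:tuning} and using (i), we see that the price in Problem
\ref{pb:lasso} is of order $\log\kappa$ for every fixed $A>1$. In particular, tuning
the Lasso has an unbounded cost, in contrast with ridge regression. By (ii), the
factor $1+\eps$ in \eqref{eq:tuning} cannot be replaced by $1$ uniformly in $n$ and
$p$, even if $\log\kappa$ is replaced by a power of $\log n$.

\section{Computational cost of the procedures}

The estimator \eqref{eq:est} requires a convex program in $|\hat F|$ variables. The
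value and the gradient of $H$ are obtained from one linear system and $|\hat F|$
projections. If the first-order optimality condition holds only up to an error
$\gamma$, the proof of Theorem \ref{thm:supports} gives \eqref{eq:new} with the extra
term $\gamma/n$.

The Lasso path can have exponentially many knots \citep{MY12}, but
\eqref{eq:lambda} does not require all of them. Let $\Pi$ be the projection onto the
column space of $\X$ and let $b=\nr{\Pi(y^+-y^-)}$. Comparison with $\lambda=0$ shows
that the fit $f$ selected in \eqref{eq:lambda} satisfies $\nr{\Pi y^--f}\le b$, hence
$\nr{\Pi y^+-f}^2\le4b^2$. Keep only the fits for which this squared residual lies on
a grid of $[0,4b^2]$ with step $\sigma^4/(b+\sigma)^2$. By Lemma \ref{lem:path}(b),
the minimum of the criterion increases by at most $3\sigma^2$, which only changes $C$
in \eqref{eq:tuning}. The expected size of the grid is $O(n^2/\eps^2)$. Each of its
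points is found by minimizing $|\beta|_1$ under a constraint on the residual.

\section{Concluding remarks}

We have found the optimal constant for aggregating data-driven supports within their
span, and the optimal order of the price of tuning the Lasso for every leading
constant larger than one. The upper bounds of Section \ref{s:lasso} use the specific
form of the $\ell_1$ norm only in Lemma \ref{lem:df}. For any other norm the degrees
of freedom lie in $[0,n]$, so these bounds still hold with $\kappa=n$.

We have not determined the exact price in Problem \ref{pb:lasso} for $A=1$, nor the
best dependence on $\eps$ in \eqref{eq:tuning}. The results of Section \ref{s:lasso},
unlike Theorem \ref{thm:supports}, also leave open the use of an estimated variance.

\appendix

\section{Proofs of Theorems \ref{thm:supports} and \ref{thm:eight}}

\begin{proof}[Proof of Theorem \ref{thm:supports}]
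Write $\hat\mu=\hat\mu_{\hat F}$, $z=(I+A_{\hat\theta})^{-1}y$, $g_S=2\Pi_Sz$ and
$b_S=4\hat\sigma^2\omega(|S|)$. Then $\hat\mu=\sum_S\hat\theta_Sg_S$ and
$2y-\hat\mu=2z$. The function $\Phi(g)=\frac12\nr g^2-2z^Tg$ is minimized over $V_S$
at $g_S$, and
\[
  \frac{\partial H}{\partial\theta_S}(\hat\theta)=-2\nr{\Pi_Sz}^2+b_S=\Phi(g_S)+b_S .
\]
The optimality of $\hat\theta$ therefore gives, for all $T\in\hat F$,
\[
  \sum_S\hat\theta_S\big(\Phi(g_S)+b_S\big)\le\Phi(g_T)+b_T\le\Phi(\Pi_T\mu)+b_T .
\]
Apply Lemma \ref{lem:Q} with $u=\Pi_T\mu$. The vector $v=g_S-u$ lies in $V_{S\cup T}$,
so $2\xi^Tv-\frac12\nr v^2\le2\nr{\Pi_{S\cup T}\xi}^2$. Hence
\begin{equation}\label{eq:det}
  \nr{\hat\mu-\mu}^2\le\nr{\Pi_T\mu-\mu}^2+b_T
  +\max_{S}\big(2\nr{\Pi_{S\cup T}\xi}^2-b_S\big).
\end{equation}

By \citet{HKZ12}, under \eqref{eq:noise} an orthogonal projection $P$ of rank at most
$k$ satisfies $\nr{P\xi}^2\le\sigma^2(k+2\sqrt{kt}+2t)$ with probability at least
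$1-e^{-t}$. Use this for each support of size $k\ge1$, with $t=k\log(2ep/k)+x$. The
failure probabilities sum to at most $e^{-x}\sum_{k\ge1}2^{-k}=e^{-x}$. Since
$2\sqrt{kx}\le k+x$, outside this event we have
\[
  \nr{\Pi_U\xi}^2\le\sigma^2\big(2\omega(|U|)+3x\big)\qquad\text{for all supports }U .
\]
On $(0,2p]$ the function $\omega$ is nondecreasing and $\omega(k)/k$ is nonincreasing.
Thus $\omega(|S\cup T|)\le\omega(|S|)+\omega(|T|)$. If also
$\hat\sigma^2\ge\sigma^2$, the maximum in \eqref{eq:det} is at most $b_T+6\sigma^2x$.
This proves \eqref{eq:new}. The bound $\omega(k)\le4k\log(ep/k)$ follows from
$\log(ep/k)\ge1$ and $2+\log2+\sqrt{1+\log2}<4$. The asymptotic statement is immediate.
\end{proof}

In all remaining proofs we take $\sigma=1$, by scaling.

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Let $K=\lceil45/\eps^2\rceil$, $q=K^{-2}$, $m=K^3s$ and $a^2=(8-\eps/2)\log(p/s)$.
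Draw the $\mu_i$ independently, equal to $a$ with probability $q$ and to $0$ otherwise.
For small $\eta$, the number of indices with $y_i\in[a/2-1/a,a/2]$ is binomial with
mean at least
\[
  \frac{(1-q)p\,e^{-a^2/8}}{a\sqrt{2\pi}}
  =\frac{(1-q)s\,(p/s)^{\eps/16}}{a\sqrt{2\pi}}\ge2m .
\]
By Chebyshev's inequality, there are at least $m$ such indices with probability at
least $1-2/K$. On this event let $U$ consist of the first $m$ of them. Otherwise let
$U=\{1,\dots,m\}$. Let $\hat F$ be the collection of all subsets of $U$ of size $s$.

Condition on a value of $y$ in this event. For $i\in U$ the likelihood ratio
$e^{a(y_i-a/2)}$ lies in $[1/e,1]$. The $\mu_i$, $i\in U$, are therefore independent
and equal $a$ with probabilities in $[q/e,q]$. The expected number of nonzero ones is
at least $Ks/e\ge2s$. With probability at least $1-4e/K$ there are at least $s$ of
them, and then
\[
  \min_{T\in\hat F}\nr{\Pi_T\mu-\mu}^2=\nr\mu^2-sa^2 .
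\]

On the other hand, $\hat\mu$ is a multiple of a unit vector $v$ supported on $U$, so
$\nr{\hat\mu-\mu}^2\ge\nr\mu^2-(v^T\mu)^2$. We have
$\E[(v^T\mu)^2\mid y]\le a^2(q+q^2m)\le2sa^2/K$. By Markov's inequality,
$(v^T\mu)^2\le\eps sa^2/16$ with probability at least $1-32/(K\eps)$.

The three failure probabilities sum to at most $45/(K\eps)\le\eps$. Outside these
events the excess loss is at least $(1-\eps/16)sa^2\ge(8-\eps)s\log(p/s)$. The
probability bound holds on average over $\mu$, hence for some $\mu$.
\end{proof}

\section{Proofs of Theorems \ref{thm:tuning} and \ref{thm:sharp}}\label{a:upper}

Write $f_\lambda(y)=\X\hat\beta_\lambda(y)$, with $f_\infty=0$, and
\[
  \ell_\lambda(\xi)=\nr{f_\lambda(\mu+\xi)-\mu},\qquad
  \rho(\lambda)=\E\ell_\lambda(\xi),\qquad\lambda\in[0,\infty].
\]
By Lemma \ref{lem:path}(a), $\ell_\lambda$ is $1$-Lipschitz and $\rho$ is continuous.
Recall that a $1$-Lipschitz function of a standard Gaussian vector has variance at most
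$1$, and exceeds its mean by $\sqrt{2u}$ with probability at most $e^{-u}$. These facts
and Dudley's entropy bound can be found in \citet{BLM13}. The concentration of
$\ell_\lambda$ for a fixed $\lambda$ was used by \citet{BT17}.

\begin{proof}[Proof of Theorem \ref{thm:tuning}]
We have $y^+=\mu+\tau\xi'$ and $y^-=\mu+\sqrt{1+1/\alpha}\,\zeta$, where $\xi'$ and
$\zeta$ are independent standard Gaussian vectors. With
$G_\lambda=f_{\tau\lambda}(y^+)-\mu$, the parameter $\hat\lambda$ minimizes
\[
  Q(\lambda)=\nr{G_\lambda}^2-2\sqrt{1+1/\alpha}\;\zeta^TG_\lambda .
\]
Lemma \ref{lem:path}(c) gives
\begin{equation}\label{eq:sandwich}
  \ell_\lambda(\xi')\le\nr{G_\lambda}\le\tau\ell_\lambda(\xi').
\end{equation}
Fix $u\ge\log(e\kappa/\alpha)$. Put $r=(u/\alpha^3)^{1/2}\ge1$ and
$\Lambda=\{\lambda\in[0,\infty]:\rho(\lambda)\le r\}$. We claim that with probability
at least $1-4e^{-u}$,
\begin{equation}\label{eq:shell}
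  |\ell_\lambda(\xi)^2-\rho(\lambda)^2|+|Q(\lambda)-\rho(\lambda)^2|\le C\alpha r^2
  \qquad\text{for all }\lambda\in\Lambda .
\end{equation}
We may assume that $\Lambda$ is nonempty. Let $a=\min\Lambda$ and $b=\max\Lambda$.

\emph{Step 1: the losses.}
For $\lambda\in\Lambda$ we have $\E\ell_\lambda^2\le r^2+1\le2r^2$. The function
$m(\lambda)=\E\nr{y-f_\lambda(y)}^2$ is continuous and nondecreasing, and Lemma
\ref{lem:df} gives $m(b)-m(a)\le C\kappa r^2$. Cut $[a,b]$ into
$K\le C\kappa/\alpha^2$ intervals on each of which $m$ increases by at most
$\alpha^2r^2$.

For such an interval $I$, the functions $\sup_{\lambda\in I}\ell_\lambda$ and
$\inf_{\lambda\in I}\ell_\lambda$ are $1$-Lipschitz. By Lemma \ref{lem:path}(b) and
Jensen's inequality, their means differ by at most $\alpha r$. For $\lambda\in I$, the
number $\rho(\lambda)$ lies between these means. A union bound shows that, with
probability at least $1-e^{-u}$,
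\[
  \sup_{\lambda\in[a,b]}|\ell_\lambda(\xi)-\rho(\lambda)|
  \le\alpha r+\sqrt{2(u+\log(2K))}\le C\alpha r .
\]
The same holds for $\xi'$. On these two events, \eqref{eq:sandwich} and
$\tau\le1+\alpha$ imply that both $\ell_\lambda(\xi)^2$ and $\nr{G_\lambda}^2$ are
within $C\alpha r^2$ of $\rho(\lambda)^2$ for all $\lambda\in\Lambda$.

\emph{Step 2: the validation noise.}
Let $D=\nr{y^+-f_{\tau b}(y^+)}^2-\nr{y^+-f_{\tau a}(y^+)}^2\ge0$. By
\eqref{eq:sandwich}, $\E\nr{G_\lambda}^2\le4r^2$ on $\Lambda$. Lemma \ref{lem:df} at
noise level $\tau$ gives $\E D\le C\kappa r^2$. Hence $D\le C\kappa r^2e^u$ with
probability at least $1-e^{-u}$.

Fix a value of $\xi'$ satisfying this bound and that of Step 1. The set
$\{G_\lambda:\lambda\in\Lambda\}$ lies in the ball of radius $Cr$ about $0$. By Lemma
\ref{lem:path}(b), it is covered by at most $1+D/s^2$ balls of radius $s$, for each
$s>0$. By Dudley's bound and Gaussian concentration, with conditional probability at
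least $1-e^{-u}$,
\[
  \sup_{\lambda\in\Lambda}|\zeta^TG_\lambda|
  \le C\int_0^{Cr}\sqrt{\log(2+D/s^2)}\,ds+Cr\sqrt u\le Cr\sqrt u=C\alpha^{3/2}r^2 .
\]
This proves \eqref{eq:shell}.

\emph{Step 3: all values of $\lambda$.}
Let $u_0=x+3+\log(e\kappa/\alpha)$ and $r_0^2=u_0/\alpha^3$. Apply \eqref{eq:shell}
with $u=4^ju_0$ for all $j\ge0$. The total failure probability is at most
$8e^{-u_0}\le e^{-x}$. For each $\lambda$, use the first $j$ with
$\rho(\lambda)\le2^jr_0$. We find that the two ratios
\[
  \frac{\ell_\lambda(\xi)^2+r_0^2}{\rho(\lambda)^2+r_0^2},\qquad
  \frac{Q(\lambda)+r_0^2}{\rho(\lambda)^2+r_0^2}
\]
lie in $[1-C\alpha,1+C\alpha]$ for all $\lambda$. Choose $c_0$ so small that
$C\alpha<1$ and $(1+C\alpha)^2/(1-C\alpha)^2\le1+\eps$. Since
$Q(\hat\lambda)\le Q(\lambda)$, we get
\[
  \ell_{\hat\lambda}(\xi)^2+r_0^2\le(1+\eps)\big(\ell_\lambda(\xi)^2+r_0^2\big)
  \qquad\text{for all }\lambda .
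\]
The remainder is $\eps r_0^2\le C\eps^{-2}(\log(e\kappa/\eps)+x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Our estimator will lie in the column space of $\X$, as do the Lasso fits. Since
$\sqrt{b^2+(s+t)^2}\le\sqrt{b^2+s^2}+t$ for $t\ge0$, we may project $y$ and $\mu$ onto
that space. We identify it with $\R^d$, where $d\le\min(n,p)$; the case $d=0$ is
trivial. Now $f_0(y)=y$, so the $1$-Lipschitz function
$\ell=\min_\lambda\ell_\lambda$ satisfies $\ell(\xi)\le\nr\xi$. Put
\[
  J=\lceil\log_2(4d)\rceil,\quad u=x+\log(5J),\quad
  M=\lceil16d+32u\rceil,\quad L=u+\log(M+2).
\]

\emph{The estimator.}
Let $B$ be an independent standard Brownian bridge in $\R^d$. Then $Y_t=ty+B_t$ is a
Brownian motion with drift $\mu$. With $t_j=1-2^{-j}$, set for $j=1,\dots,J$
\[
  y_j=Y_{t_j}/t_j=\mu+t_j^{-1/2}\xi_j,\qquad
  w_j=2^{j+1}(Y_{t_{j+1}}-Y_{t_j})=\mu+\zeta_j .
\]
Here $\xi_j$ is standard Gaussian, and $\zeta_j\sim N(0,2^{j+1}I)$ is independent of
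$(Y_t)_{t\le t_j}$.

Start from $\hat\mu_0=0$. At stage $j$ the candidates are $\hat\mu_{j-1}$, with penalty
$b_g=0$, and the fits $g=f_\lambda(y_j)$ such that $\nr{y_j-g}^2\in\{0,1,\dots,M\}$,
with penalty $b_g=2^{j+3}L$. By Lemma \ref{lem:path}(b) there are at most $M+2$
candidates. Let $\hat\mu_j=\sum_g\theta_gg$, where $\theta$ minimizes
\[
  \frac12\Big|w_j-\sum_g\theta_gg\Big|_2^2+\sum_g\theta_g\Big(\frac12\nr{w_j-g}^2+b_g\Big)
\]
over the simplex. The final estimator is $\hat\mu_J$.

\emph{The analysis.}
The candidates at stage $j$ depend only on $(Y_t)_{t\le t_j}$. Let $g_j^*$ be the
candidate closest to $\mu$. For a fixed vector $v$,
$\E\exp\big(2^{-j-3}(2\zeta_j^Tv-\frac12\nr v^2)\big)=1$. Hence, with probability at
least $1-5Je^{-u}=1-e^{-x}$, the following hold for all $j\le J$:
\begin{gather*}
  \nr{\xi_j}\le\sqrt d+\sqrt{2u},\qquad
  \ell(\xi_j)\le\E\ell+\sqrt{2u},\qquad\ell(\xi)\ge\E\ell-\sqrt{2u},\\
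  2\zeta_j^T(g'-g)-\tfrac12\nr{g'-g}^2\le2^{j+3}L
  \quad\text{for }g\in\{\hat\mu_{j-1},g_j^*\}\text{ and all candidates }g'.
\end{gather*}
The optimality condition for $\theta$ is the hypothesis of Lemma \ref{lem:Q}, with
$w_j$ in place of $y$. Comparison with $\hat\mu_{j-1}$ and with $g_j^*$ gives
\begin{equation}\label{eq:stage}
  \nr{\hat\mu_j-\mu}^2\le\min\big(\nr{\hat\mu_{j-1}-\mu}^2,\ \nr{g_j^*-\mu}^2+2^{j+4}L\big).
\end{equation}

By Lemma \ref{lem:path}(c), some fit $f_\lambda(y_j)$ is within
$t_j^{-1/2}\ell(\xi_j)$ of $\mu$. Its squared residual is at most
$8\nr{\xi_j}^2\le M$. By continuity of the path and Lemma \ref{lem:path}(b), it is
within distance $1$ of a candidate. With $S=\E\ell+3\sqrt L$, it follows that
\[
  \nr{g_j^*-\mu}^2\le S^2/t_j\le(1+2^{1-j})S^2 .
\]
Since $3\le S/\sqrt L\le4d$, there is $j\in\{1,\dots,J\}$ with
$2^j\le S/\sqrt L<2^{j+1}$. Then \eqref{eq:stage} yields
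$\nr{\hat\mu_J-\mu}^2\le S^2+20S\sqrt L$. Therefore
$\nr{\hat\mu_J-\mu}\le S+10\sqrt L\le\ell(\xi)+15\sqrt L$. Finally,
$L\le C(x+\log(ed))$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Given atoms $u_1,\dots,u_m\in\R^d$, costs $c_1,\dots,c_m\ge0$ and $t>0$, let
$g_t(y)=\sum_i\theta_iu_i$, where $\theta$ minimizes
\begin{equation}\label{eq:atoms}
  \frac12\Big|y-\sum_i\theta_iu_i\Big|_2^2+t\sum_i\theta_ic_i
\end{equation}
over the simplex. This is a proximal map, so it is well defined and $1$-Lipschitz.
Lemma \ref{lem:embed} shows that a Lasso with normalized columns reproduces its risk up
to the additive constant $3$. It is thus enough to construct atoms and costs.

The means in that lemma have the form $(\nu,b)$ with $b$ fixed. Any estimator of
$(\nu,b)$ gives an estimator $\hat\nu$ of $\nu$ with no larger risk. By Jensen's
inequality, we may take $\hat\nu$ to be a nonrandomized function of the first $d$
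observations.

\begin{proof}[Proof of (i)]
We make the path visit $M$ possible means in turn. Let
$M=\lfloor\kappa^{1/13}\rfloor\ge16$ and $a^2=\frac12\log M$. In
$\R^M\times\R^{M^{12}}$, take the atoms
\[
  u_{l,s}=(ae_l,\ M^{-8}ls),\qquad1\le l\le M,\quad s\in\{-1,1\}^{M^{12}},
\]
with costs $l^2$, and the means $\nu_k=(ae_k,0)$ for $1\le k\le M$. The size conditions
of Lemma \ref{lem:embed} hold when $\kappa$ is large.

Write the noise as $\xi=(\xi',\xi'')$ and let $z=M^{-8}|\xi''|_1$. Then
$\E z=\sqrt{2/\pi}\,M^4$ and $\operatorname{Var}z\le M^{-4}$. Under $\nu_k$, take
$t=\E z/(2k)\ge M^3/3$, so that $t(l^2-k^2)=t(l-k)^2+(l-k)\E z$. Compare the minimizer
of \eqref{eq:atoms} with the single atom $u_{k,\operatorname{sign}\xi''}$, which is
within distance $1/M$ of $\nu_k$. This gives
\begin{align*}
  \tfrac12\nr{g_t-\nu_k}^2
  &\le\tfrac12M^{-2}+\max_l\big(a(\xi'_l-\xi'_k)+(z-\E z)(l-k)-t(l-k)^2\big)\\
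  &\le\tfrac12M^{-2}+\frac{\big(\sqrt2\,a\nr{\xi'}+|z-\E z|\big)^2}{4t}.
\end{align*}
The last numerator has mean at most $4a^2M+2M^{-4}\le M^2$. Hence
$\E\nr{g_t-\nu_k}^2\le1$, and Lemma \ref{lem:embed} gives $nR^*\le4$ at each of the $M$
means.

Now let $k$ be uniform, and let $w_1,\dots,w_M$ be the posterior probabilities. The
Bayes risk equals $a^2(1-\E_{\nu_1}w_1)$. Under the mean $0$, symmetry gives
$\E_0w_1^2\le\E_0w_1=1/M$. By the Cauchy--Schwarz inequality,
$\E_{\nu_1}w_1\le(e^{a^2}/M)^{1/2}=M^{-1/4}\le1/2$. The Bayes risk is therefore at least
$\frac14\log M$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use a rank-one matrix just below its detection threshold. One proximal map improves
noticeably on the zero estimator at such a mean. We show that any estimator that does
so must have a large risk at the mean $0$.

Let $k=\lfloor\kappa^{1/4}\rfloor$, assumed large, and put $\eta=k^{-1/16}$ and
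$a=\sqrt{k/2}$. Identify $\R^d$, $d=k(k+1)/2$, with the symmetric $k\times k$ matrices
under the Frobenius inner product. Let $\pi$ be the law of $\nu=a(1-\eta)vv^T$, where $v$
is uniform on the unit sphere. Then
\[
  Y=y/a=W+(1-\eta)vv^T,
\]
where $W$ is a Gaussian orthogonal ensemble matrix with off-diagonal variance $1/k$.

\emph{Step 1: two spectral estimates.}
Let $z=2+2\eta^2$ and $h(s)=1/\max(z-s,\eta^2)$. This function is nondecreasing,
$\eta^{-4}$-Lipschitz, and takes values in $[0,\eta^{-2}]$. Applied to symmetric
matrices, it is the gradient of a convex function and has the same Lipschitz constant in
Frobenius norm. We show that, for each $v$,
\begin{equation}\label{eq:spectral}
  \E\Tr h(Y)^2\le\frac{2k}\eta,\qquad\E\,v^Th(Y)v\ge\frac1{6\eta}.
\end{equation}
For the semicircle law $\varrho$ on $[-2,2]$,
\[
  \int h\,d\varrho=\frac{z-\sqrt{z^2-4}}2\ge1-2\eta,\qquad
  \int h^2d\varrho=\frac12\Big(\frac z{\sqrt{z^2-4}}-1\Big)\le\frac1\eta .
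\]
By \citet{Bai93}, the expected spectral distribution function of $W$ is uniformly within
$Ck^{-1/4}=C\eta^4$ of that of $\varrho$. Integration by parts gives
\[
  k^{-1}\E\Tr h(W)\ge1-2\eta-C\eta^2,\qquad k^{-1}\E\Tr h(W)^2\le\eta^{-1}+C .
\]
By interlacing, $\Tr h(Y)^2\le\Tr h(W)^2+\eta^{-4}$. This proves the first bound in
\eqref{eq:spectral}.

The variable $\gamma=v^Th(W)v$ has mean $k^{-1}\E\Tr h(W)$, by rotation invariance, and
variance at most $2\eta^{-8}/k=2\eta^8$. So $\gamma\ge1-3\eta$ with probability tending
to one as $k\to\infty$. Next, let $g\sim N(0,I_k)$. On the unit sphere, the increments of
$w\mapsto w^TWw$ have no larger variance than those of $w\mapsto2g^Tw/\sqrt k$. The
Sudakov--Fernique inequality for processes with equal means \citep{V00} gives
\[
  \E\lambda_{\max}(Y)\le\E\max_{\nr w=1}\Big(\frac{2g^Tw}{\sqrt k}+(v^Tw)^2\Big)
  \le2+\frac C{\sqrt k}.
\]
For the last step, decompose $g$ along $v$ and $v^\perp$ and use
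$2\sqrt{1-s^2}+s^2\le2$. The variance of $\lambda_{\max}(Y)$ is at most $2/k$. Thus
$\lambda_{\max}(W)\le\lambda_{\max}(Y)\le2+\eta^2$ with probability tending to one.

On these two events, $h(W)=(zI-W)^{-1}$ and $h(Y)=(zI-Y)^{-1}$. The Sherman--Morrison
formula gives
\[
  \frac1{v^Th(Y)v}=\frac1\gamma-(1-\eta)\le5\eta .
\]
Since $h\ge0$, the second bound in \eqref{eq:spectral} follows.

\emph{Step 2: atoms and costs.}
Define $f(y)=(h(y/a)-h(0)I)/(40a)$. By \eqref{eq:spectral} and $h(0)\le1/2$,
\begin{equation}\label{eq:gain}
  \nr\nu^2-\E\nr{f(y)-\nu}^2=\E\big[2\langle\nu,f(y)\rangle-\nr{f(y)}^2\big]
  \ge\frac1{160\eta}-\frac1{320\eta}=\frac1{320\eta}.
\end{equation}
The map $f$ is the gradient of a convex function. It is $\frac12$-Lipschitz, vanishes at
$0$, and satisfies $\nr f\le k$. A $1$-Lipschitz gradient of a convex function is the
proximal map of a convex function $\phi$ \citep{M65}. The minimizers of $\phi$ are the
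fixed points of $f$, so $0$ is the only one.

Let $(y_i)_{i\le m}$ be a $k^{-2}$-net of the ball of radius $k^3$ that contains $0$,
with $\log m\le Ck^2\log k$. Take $u_i=f(y_i)$ and $c_i=\phi(u_i)-\phi(0)$. By convexity
of $\phi$, the atom $u_i$ solves \eqref{eq:atoms} for $y=y_i$ and $t=1$. Thus
$g_1(y_i)=f(y_i)$, and $\nr{g_1-f}\le2k^{-2}$ on the ball. Both maps are bounded by $k$,
and $\mathbb P(\nr y>k^3)\le2k^{-4}$. So the risk of $g_1$ under $\pi$ exceeds that of
$f$ by at most $1$. Also $g_t\to0$ boundedly as $t\to\infty$, so some $g_t$ has risk at
most $1$ at $\nu=0$. Take the design given by Lemma \ref{lem:embed} for $\pi$ and the
point mass at $0$.

\emph{Step 3: no estimator does well in both cases.}
Suppose that $\E\nr{\hat\mu-\mu}^2\le nR^*(\mu)+\Delta$ for all $\mu$, and put
$\Delta'=\Delta+4$. Then $\E_0\nr{\hat\nu}^2\le\Delta'$. By \eqref{eq:gain},
\[
  \frac1{320\eta}-\Delta'\le\E_\pi\big[\nr\nu^2-\nr{\hat\nu-\nu}^2\big]
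  \le2\E_\pi\langle\hat\nu,\nu\rangle .
\]
We bound the last term by a second moment computation of the kind used for detection in
spiked models \citep{PWBM18}. Let $\nu,\nu'$ be independent with law $\pi$, and let
$q=\langle\nu,\nu'\rangle=\frac12(1-\eta)^2k(v^Tv')^2$. Then
\[
  \E_\pi\langle\hat\nu,\nu\rangle
  =\E_0\Big\langle\hat\nu,\int\nu\,e^{\langle\nu,y\rangle-\nr\nu^2/2}d\pi(\nu)\Big\rangle
  \le\big(\Delta'\,\E[qe^q]\big)^{1/2}.
\]
All moments of $k(v^Tv')^2$ are at most those of a $\chi^2_1$ variable. Hence
$\E[qe^q]\le(1-(1-\eta)^2)^{-3/2}\le\eta^{-3/2}$. We obtain
\[
  \frac1{320\eta}\le\Delta'+2\sqrt{\Delta'}\,\eta^{-3/4}.
\]
It follows that $\Delta'\ge c\eta^{-1/2}=ck^{1/32}$, which proves (ii).
\end{proof}

\section{Technical lemmas}

The first lemma is the basic inequality of $Q$-aggregation. Compare
\citet[Proposition 3.2]{B18}.

\begin{lemma}\label{lem:Q}
Let $y=\mu+\xi$, let $\hat\mu=\sum_i\theta_ig_i$ be a convex combination, and put
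$\Phi(g)=\frac12\nr g^2-(2y-\hat\mu)^Tg$. If a vector $u$ and real numbers $b,b_i$
satisfy $\sum_i\theta_i(\Phi(g_i)+b_i)\le\Phi(u)+b$, then
\[
  \nr{\hat\mu-\mu}^2\le\nr{u-\mu}^2+b
  +\max_i\Big(2\xi^T(g_i-u)-\tfrac12\nr{g_i-u}^2-b_i\Big).
\]
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
  \sum_i\theta_i\Phi(g_i)-\Phi(u)=\nr{\hat\mu-\mu}^2-\nr{u-\mu}^2
  -\sum_i\theta_i\Big(2\xi^T(g_i-u)-\tfrac12\nr{g_i-u}^2\Big).
\]
Insert the hypothesis and bound the average by the maximum.
\end{proof}

The next lemma collects classical properties of proximal maps. Our use of (b) to cover
the path is analogous to the covering of ordered linear smoothers in \citet{BY20}.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] The map $f_\lambda$ is $1$-Lipschitz and $\nr{f_\lambda(y)}\le\nr y$. The
map $\lambda\mapsto f_\lambda(y)$ is continuous on $[0,\infty]$.
\item[(b)] If $\lambda\le\lambda'$, then
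$\nr{f_\lambda(y)-f_{\lambda'}(y)}^2\le\nr{y-f_{\lambda'}(y)}^2-\nr{y-f_\lambda(y)}^2$.
\item[(c)] For all $\tau\ge1$ and $\xi\in\R^n$, we have
$\ell_\lambda(\xi)\le\nr{f_{\tau\lambda}(\mu+\tau\xi)-\mu}\le\tau\ell_\lambda(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\lambda<\infty$, $f_\lambda$ is the proximal map of $\lambda N$, where
$N(u)=n\inf\{|\beta|_1:\X\beta=u\}$ is a norm on the column space of $\X$. Part (a) is
standard. By continuity it suffices to prove (b) and (c) for such $\lambda$.

For $\lambda<\lambda'$, adding the two inequalities that express optimality gives
$N(f_{\lambda'})\le N(f_\lambda)$. Since $y-f_\lambda\in\lambda\partial N(f_\lambda)$, we
get $(y-f_\lambda)^T(f_\lambda-f_{\lambda'})\ge0$, which is (b).

For (c), let $u=f_\lambda(\mu+\xi)-\mu$ and $v=f_{\tau\lambda}(\mu+\tau\xi)-\mu$. Then
$\xi-u\in\lambda\partial N(\mu+u)$ and $\xi-v/\tau\in\lambda\partial N(\mu+v)$.
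Monotonicity of $\partial N$ gives $(v-\tau u)^T(v-u)\le0$. By the Cauchy--Schwarz
inequality, $(\nr v-\tau\nr u)(\nr v-\nr u)\le0$.
\end{proof}

\begin{lemma}\label{lem:df}
Let $\xi\sim N(0,\sigma^2I)$ and $\lambda\in[0,\infty]$. Put
$R=\E\nr{f_\lambda(y)-\mu}^2$ and $D=\E\,\xi^T(f_\lambda(y)-\mu)$. Then
\[
  0\le D\le5\kappa(R+\sigma^2),\qquad
  \big|\E\nr{y-f_\lambda(y)}^2-n\sigma^2\big|\le10\kappa(R+\sigma^2).
\]
\end{lemma}

\begin{proof}
Take $\sigma=1$ and $\lambda<\infty$; for $\lambda=\infty$ we have $D=0$. Let
$\mathcal E$ be the set of indices of the columns whose inner product with
$y-f_\lambda(y)$ has absolute value $n\lambda$. It contains the support of every Lasso
solution. By \citet[Theorem 1]{TT12}, $D=\E\dim V_{\mathcal E}$ for every $\X$ and
$\lambda\ge0$. In particular $0\le D\le n$.

Choose $\hat S\subset\mathcal E$ indexing a basis of $V_{\mathcal E}$, so that
$\E|\hat S|=D$. Let $P_S$ be the orthogonal projection onto $V_S+\R\mu$. Then
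\[
  \E\sum_S(ep)^{-|S|}e^{\nr{P_S\xi}^2/4}\le\sum_S(ep)^{-|S|}2^{(|S|+1)/2}
  \le\sqrt2\,e^{\sqrt2/e}\le e .
\]
Jensen's inequality gives $\E\nr{P_{\hat S}\xi}^2\le4+4D\log(ep)$. As
$f_\lambda(y)-\mu$ lies in the range of $P_{\hat S}$, the Cauchy--Schwarz inequality
yields $D^2\le4R(1+D\log(ep))$. Therefore
\[
  D\le4R\log(ep)+2\sqrt R\le5(R+1)\log(ep).
\]
The second claim follows from $\E\nr{y-f_\lambda(y)}^2=n+R-2D$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\sigma=1$ and let $g_t$ be defined by \eqref{eq:atoms}. Let $\pi_1,\dots,\pi_J$ be
compactly supported laws on $\R^d$ and let $t_1,\dots,t_J>0$. If $n\ge d+2$ and
$p\ge2m$, there are an $n\times p$ design with columns of norm $\sqrt n$ and a vector
$b\in\R^{n-d}$ such that, for each $j$,
\[
  \int nR^*\big((\nu,b)\big)\,d\pi_j(\nu)
  \le\int\E\nr{g_{t_j}(\nu+\xi)-\nu}^2d\pi_j(\nu)+3 .
\]
\end{lemma}

\begin{proof}
For $B\ge1$, take the columns $X_i=(u_i,B^2)/(B+c_i)\in\R^{d+1}$ and the mean
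$(\nu,B^2)$. Write the observation as $(y,B^2+\zeta)$. Put $\theta_i=\beta_i/(B+c_i)$,
$\theta_i^-=\max(-\theta_i,0)$ and $r=\zeta-B^2(\sum_i\theta_i-1)$. Up to a positive
factor and an additive constant, the Lasso objective with a suitable parameter is
\[
  \frac{r^2}2+\frac{t(\zeta-r)}B+\frac12\Big|y-\sum_i\theta_iu_i\Big|_2^2
  +t\sum_ic_i|\theta_i|+2tB\sum_i\theta_i^- .
\]
Let $\theta^0$ minimize \eqref{eq:atoms}, with value $\Psi$. As $B\to\infty$, the value of
the objective at $(1+\zeta/B^2)\theta^0$ tends to $\Psi$. Hence the minimizers have
bounded $r$, $\sum_i\theta_i^-\to0$ and $\sum_i\theta_i\to1$. At any limit point,
$\theta$ lies in the simplex and $r^2/2$ plus the value of \eqref{eq:atoms} is at most
$\Psi$. So $r\to0$, and the error of the Lasso fit tends to $(g_t(y)-\nu,\zeta)$.

Comparison with $\theta=e_1$ bounds the squared error by a multiple of
$1+\nr y^2+\zeta^2$, uniformly in $B$ and in bounded $\nu$. By dominated convergence, the
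$\pi_j$-average risk tends to that of $g_{t_j}$ plus $1$. Fix a large $B$.

To equalize the norms, take $K$ large, put $s_i=(K^2-\nr{X_i}^2)^{1/2}$, and use the
$2m$ columns $(X_i,\pm s_i)$. Give the new coordinate mean $0$ and call its observation
$\zeta'$. Let $N$ and $N'$ be the smallest $\ell_1$ norms of representations by the old
and the new columns. Then
\[
  N(u)\le N'(u,w)\le N(u)+|w|/s_1 .
\]
By strong convexity, the new fit is within squared distance $2t|\zeta'|/s_1$ of the old
fit extended by $\zeta'$. As $K\to\infty$, the risk therefore increases by $1+o(1)$.

Finally, append zero rows, repeat columns, and multiply the design by $\sqrt n/K$. These
operations only reparametrize the Lasso path.
\end{proof}

\end{document}
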